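\documentclass[conference,a4paper]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[noadjust]{cite}

\newcommand{\E}{\mathbb{E}}
\newcommand{\ldpc}{\mathrm{LDPC}}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\hc}{h^{\mathrm{coup}}}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}

\begin{document}
\title{A Short Proof that Spatial Coupling\\ Preserves the Conditional Entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Giurgiu, Macris and Urbanke proved that coupled and uncoupled LDPC ensembles with even check degree have the same limiting conditional entropy on every binary memoryless symmetric channel. We give a short, self-contained proof of their theorem.

The proof rests on one inequality. If the sockets are coloured and an ensemble treats sockets of equal colour alike, then making all checks monochromatic cannot lower the entropy by much. We show this by rewiring one check at a time and discarding the new check whenever it repeats a socket. Three choices of colouring then give the existence of the limit, the upper bound and the lower bound. No auxiliary ensembles, tail bounds or Nishimori identities are needed. A separate argument removes the assumption that the check degree is even.
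\end{abstract}

\section{Introduction}

Spatial coupling goes back to the convolutional LDPC codes of \cite{fz}. Coupled ensembles can be analyzed through belief propagation \cite{kru}, and Giurgiu, Macris and Urbanke \cite{gmu} found a way to carry the results over to uncoupled codes. Their main theorem, Theorem~\ref{thm-main} below, says that the conditional entropy per bit converges for both kinds of ensembles and that the limits agree. From it they derive, for a large class of ensembles, the Maxwell construction and the replica-symmetric formula.

This paper gives a simpler proof of that theorem. The proof in \cite{gmu} writes the entropy as a log-partition function and establishes Nishimori identities. It interpolates between three auxiliary ensembles, each with a reserve of free sockets protected by tail bounds. A second-moment argument leads back to the uncoupled ensemble. Finally, a further interpolation and an external superadditivity theorem show that the limit exists.

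Two ideas remove most of this. The first is to colour \emph{sockets} rather than variable nodes. If each socket is coloured by the window of the check that uses it, the coupled ensemble becomes exactly a union of independent uniform matchings. The lower bound on the coupled entropy is then an instance of the same inequality as the upper bound and the existence of the limit (Lemma~\ref{lem-split}). The second is to keep no reserve. We draw each new check with replacement and discard it if it repeats a socket. The number of discarded checks controls every error of the interpolation, and a short drift computation bounds it. The procedure cannot fail and has no parameter to tune. We have not seen either device used for this purpose before.

The remaining ingredients are known. Our argument is still an interpolation in the sense of Guerra and Toninelli \cite{gt} and Franz and Leone \cite{fl}. The convexity behind Lemma~\ref{lem-one} is the one used in \cite{mon05,gmu,am}; we reach it from the standard syndrome description of a code \cite{ru}. Replacing a mixed hyperedge by an unmixed one on a randomly chosen side is the move of Bayati, Gamarnik and Tetali \cite{bgt}. The closest statement to Lemma~\ref{lem-split} that we know is due to Salez \cite{salez}, for ordinary graphs whose vertices are divided into two classes; see also \cite{lo}. The arguments of \cite{bgt,salez} set a reserve aside and bound the probability that it runs out.

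Our extension to odd check degrees follows the route through overlap concentration proposed in the conclusions of \cite{gmu} (see also \cite{km}). It uses Montanari's method of revealing a few bits \cite{mon08}. For LDGM codes, odd degrees were treated in \cite{ckpz,bj}.

\section{Preliminaries}

\subsection{Simple ensembles}

Fix a check degree $K\ge 2$ and a distribution $\Lambda$ on the positive integers with finite mean $\bar d$. Every variable node independently draws a degree from $\Lambda$ and receives that many \emph{sockets}. We write $S$ for the set of all sockets and $D=|S|$.

For $A\subseteq S$, let $M(A)$ be obtained by ordering $A$ uniformly at random and cutting off $\lfloor |A|/K\rfloor$ consecutive $K$-tuples, each of which is a check. The ensemble $\ldpc(N,\Lambda,K)$ is $M(S)$ on $N$ variable nodes.

\subsection{Coupled ensembles}

Let $L\ge W\ge1$. The ensemble $\ldpc(N,L,W,\Lambda,K)$ has $N$ variable nodes at each of the positions $1,\dots,L$, taken modulo $L$. Window $w$ consists of the positions $w,\dots,w+W-1$. To create a check, choose a uniform window. Then, $K$ times, choose an independent uniform position in it and occupy a uniform free socket there. Checks are created until a chosen position has no free socket, and the unfinished check is dropped.\footnote{This is the definition in \cite[Sec.~II-B]{gmu}. The proof there uses a variant that, with probability tending to one, is the same process stopped $o(N)$ checks early. By \eqref{eq-chain}, the variant has the same limit.}

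\subsection{Graphical notation}

A \emph{check} is a $K$-tuple of sockets and a \emph{graph} is a list of checks. We write $\cup$ for concatenation. A graph is \emph{proper} if no socket occurs in it twice, as is the case in both ensembles. Sockets that do not occur in $G$ are \emph{free}, and $u(G)$ is their number.

A \emph{colouring} is a partition $S=S_1\cup\dots\cup S_\ell$, with empty classes allowed. Sockets of one node may have different colours. A random graph is \emph{invariant} if its law is unchanged by every colour-preserving permutation of $S$. The \emph{split graph} of the colouring is
\[
G^*=M(S_1)\cup\dots\cup M(S_\ell),
\]
with independent parts. We will use the following fact twice.

\smallskip
\noindent(U) \emph{An invariant proper graph that has only monochromatic checks, and a prescribed number of each colour, is uniform among such graphs, up to the order of the checks.}
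\smallskip

\noindent Indeed, the colour-preserving permutations act transitively on these graphs once the order is ignored.

\subsection{Transmission over the channel}

Fix a binary memoryless symmetric (BMS) channel with inputs $\pm1$. Symmetry means that an involution of the output alphabet exchanges the two output laws. For a word $x$, let $x_s$ be the bit at the node of socket $s$. For a check $a$ put $x_a=x_{a_1}\cdots x_{a_K}$, and let $x_G=(x_a)_{a\in G}$ be the syndrome. The code of $G$ consists of the words with $x_a=1$ for all $a\in G$.

Let $H(G)$ be the conditional entropy, in bits, of a uniform codeword given the channel output. It lies between $0$ and the number of nodes, and it is additive over graphs on disjoint sets of nodes.

\begin{lemma}\label{lem-syn}
Let $X$ be uniform on all words and let $Y$ be the channel output for input $X$. Then $H(G)=H(X\mid Y,X_G)$. Consequently, for every graph $G$ and check $a$,
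\begin{equation}\label{eq-chain}
H(G)-H(G\cup a)=H(X_a\mid Y,X_G)\in[0,1].
\end{equation}
\end{lemma}
\begin{IEEEproof}
Given $X_G$, the word $X$ is uniform on a coset of the code. Fix $\tau$ in this coset, multiply $X$ by $\tau$, and apply the involution to the outputs at the nodes where $\tau=-1$. These bijections turn $(X,Y)$ into a uniform codeword and its output, which proves the first claim. Since $X_a$ is a binary function of $X$, the chain rule gives \eqref{eq-chain}.
\end{IEEEproof}

\section{Outline of the results}

\subsection{Equality of the entropies}

Let $h_N$ and $\hc_N$ be the averages of $H(G)$ over $\ldpc(N,\Lambda,K)$ and $\ldpc(N,L,W,\Lambda,K)$, respectively.

\begin{theorem}[{\cite[Theorem 2]{gmu}}]\label{thm-main}
For even $K$, all $L\ge W\ge1$ and every BMS channel, the following limits exist and are equal:
\[
\lim_{N\to\infty}\frac{h_N}{N}=\lim_{N\to\infty}\frac{\hc_N}{NL}.
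\]
\end{theorem}

In \cite{gmu} the distribution $\Lambda$ has finite support; we need only its finite mean. The MAP threshold of a channel family is the point where the limit becomes positive, so the two ensembles have the same threshold.

\subsection{The splitting inequality}

Theorem~\ref{thm-main} is deduced in Section~\ref{sec-limit} from the next lemma, which is proved in Sections~\ref{sec-one} and~\ref{sec-interp}. Put $C=\sqrt2\,(K+1)$.

\begin{lemma}[Splitting]\label{lem-split}
Let $K$ be even. Fix the sockets and a colouring with $\ell$ colours. Every invariant proper random graph $G$ satisfies
\begin{equation}\label{eq-split}
\E H(G)\le \E H(G^*)+\frac{\E u(G)}{K}+C\sqrt{\ell D}.
\end{equation}
\end{lemma}

\subsection{Odd check degrees}

\begin{theorem}\label{thm-odd}
Theorem~\ref{thm-main} holds for every $K\ge2$.
\end{theorem}

This is proved in Section~\ref{sec-odd}, on which the proof of Theorem~\ref{thm-main} does not depend.

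\section{A lemma on one check}\label{sec-one}

For a graph $G$ and nonempty sets of sockets $A_1,\dots,A_K$, let $H(G;A_1,\dots,A_K)$ be the average of $H(G\cup a)$ over all $a\in A_1\times\dots\times A_K$. Repeated sockets are allowed here.

\begin{lemma}\label{lem-one}
For even $K$,
\[
H(G;A_1,\dots,A_K)\le\frac1K\sum_{j=1}^K H(G;A_j,\dots,A_j).
\]
\end{lemma}
\begin{IEEEproof}
A $\pm1$ variable with mean $m$ has entropy
\[
1-\sum_{r=2,4,\dots}\gamma_r m^r,\qquad \gamma_r=\frac1{r(r-1)\ln 2},
\]
where the $\gamma_r$ are positive and sum to $1$. Let $\br{\cdot}$ denote the average over independent samples $\sigma^{(1)},\sigma^{(2)},\dots$ from the law of $X$ given $(Y,X_G)$. The $r$th power of the conditional mean of $X_a$ is $\br{\sigma^{(1)}_a\cdots\sigma^{(r)}_a}$. Define
\[
Q_r(A)=\frac1{|A|}\sum_{s\in A}\sigma^{(1)}_s\cdots\sigma^{(r)}_s .
\]
The entries of $a$ are independent, so averaging \eqref{eq-chain} gives
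\begin{multline}\label{eq-series}
H(G;A_1,\dots,A_K)\\
=H(G)-1+\sum_r\gamma_r\,\E\br{Q_r(A_1)\cdots Q_r(A_K)}.
\end{multline}
By the inequality of arithmetic and geometric means,
\begin{equation}\label{eq-amgm}
Q_r(A_1)\cdots Q_r(A_K)\le\frac1K\sum_{j=1}^K|Q_r(A_j)|^K .
\end{equation}
For even $K$ the absolute values can be dropped, and \eqref{eq-series} applied to each $(A_j,\dots,A_j)$ finishes the proof.
\end{IEEEproof}

\section{The interpolation}\label{sec-interp}

We now prove Lemma~\ref{lem-split}. Conditioning on the number $T$ of checks of $G$ preserves invariance, so we may take $T$ to be fixed. Note that $KT\le D$.

\subsection{The rewiring step}

Starting from $G_0=G$, we obtain $G_1,\dots,G_T$ by repeating the following step.
\begin{enumerate}
\item Remove the first check $a$ of the list, and call the remaining graph $G'$. Let $c_1,\dots,c_K$ be the colours of the entries of $a$. Let $F_c$ be the set of sockets of colour $c$ that are free in $G'$.
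\item Choose $j$ uniformly in $\{1,\dots,K\}$, and then choose $b$ uniformly in $(F_{c_j})^K$.
\item If the entries of $b$ are distinct, append $b$ to $G'$. Otherwise append nothing, and call the step a \emph{loss}.
\end{enumerate}

The step is always possible, because $a_j\in F_{c_j}$. It keeps the graph proper and commutes with colour-preserving permutations, so every $G_t$ is invariant. All checks of $G_T$ are monochromatic.

Let $\lambda$ be the total number of losses. For a colour $c$ that occurs in $a$, let $p_c$ be the probability that $K$ independent uniform draws from $F_c$ are not all distinct. Let $p$ be the probability of a loss, given $G'$ and $c_1,\dots,c_K$. Then
\begin{equation}\label{eq-p}
p_c\le\binom K2\frac1{|F_c|},\qquad p=\frac1K\sum_{j=1}^K p_{c_j}.
\end{equation}

\subsection{The change in entropy}

Condition on $G'$ and $c_1,\dots,c_K$. Permutations within the sets $F_c$ fix these data. By invariance, $a$ is therefore a uniform element of $F_{c_1}\times\dots\times F_{c_K}$ conditioned to have distinct entries. A repetition can occur only within one colour, so this conditioning excludes an event of probability at most $\sum_j p_{c_j}=Kp$. By \eqref{eq-chain}, the values $H(G'\cup\cdot)$ lie in an interval of length $1$. Hence, conditionally,
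\begin{align}
\E H(G'\cup a)&\le H(G';F_{c_1},\dots,F_{c_K})+Kp\nonumber\\
&\le \E H(G'\cup b)+Kp,\label{eq-step}
\end{align}
where the second line is Lemma~\ref{lem-one}. Discarding $b$ can only raise the entropy. Averaging and summing over the steps, we get
\begin{equation}\label{eq-sum}
\E H(G)\le\E H(G_T)+K\,\E\lambda .
\end{equation}

The graph $G_T$ has $u(G)+K\lambda$ free sockets. Complete it by applying $M$ to the free sockets of each colour separately. This adds at most $u(G)/K+\lambda$ checks. The result is invariant and has $\lfloor|S_c|/K\rfloor$ checks of each colour $c$, so by (U) it is distributed as $G^*$, up to order. Thus \eqref{eq-chain} and \eqref{eq-sum} give
\begin{equation}\label{eq-almost}
\E H(G)\le\E H(G^*)+\frac{\E u(G)}K+(K+1)\,\E\lambda .
\end{equation}

\subsection{The number of losses}

Let $y_c$ be the current number of free sockets of colour $c$ minus their number in $G_0$. The vector $y$ starts at $0$, and at the end $\sum_c y_c=K\lambda$.

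Condition on the whole history before a step, and let $\delta$ be the change of $y$ in that step. A colour that does not occur in $a$ has $\delta_c=0$. A colour that occurs $k_c\ge1$ times gains $k_c$ free sockets, and gives up $K$ with probability $(k_c/K)(1-p_c)$. Hence
\[
\E\delta_c=k_cp_c .
\]
Since $y_c\le|F_c|$, \eqref{eq-p} shows that $y_cp_c\le\binom K2$. Moreover $\|\delta\|_2^2\le2K^2$, because $\delta$ is the difference of two nonnegative vectors of norm at most $K$. Using $\sum_c k_c=K$, we obtain
\[
\E\|y+\delta\|_2^2-\|y\|_2^2\le 2K\binom K2+2K^2=K^2(K+1).
\]
After $T$ steps, the Cauchy--Schwarz inequality yields
\[
K^2\,\E\lambda^2\le\ell\,\E\|y\|_2^2\le\ell\,T K^2(K+1)\le 2K^2\ell D .
\]
So $\E\lambda\le\sqrt{2\ell D}$, and \eqref{eq-almost} becomes \eqref{eq-split}. This proves Lemma~\ref{lem-split}.

\section{The large $N$ limit}\label{sec-limit}

We prove Theorem~\ref{thm-main} by applying Lemma~\ref{lem-split} to three colourings. Each time we condition on the degrees and then average over them, using $\E\sqrt D\le\sqrt{\bar dn}$ for $n$ nodes. The graph $M(S)$ is invariant for every colouring and has fewer than $K$ free sockets.

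\subsection{Colouring by blocks: the limit exists}

Divide $n$ nodes into $q=\lfloor n/N\rfloor$ blocks of size $N$ and one smaller, possibly empty, block. Colour each socket by its block. The split graph is a disjoint union of simple ensembles, so Lemma~\ref{lem-split} applied to $M(S)$ gives
\[
h_n\le q\,h_N+N+1+C\sqrt{(q+1)\bar dn}.
\]
Dividing by $n$, we find that for every $N$
\begin{equation}\label{eq-fekete}
\limsup_{n\to\infty}\frac{h_n}n\le\frac{h_N}N+C\sqrt{\bar d/N}.
\end{equation}
Taking the lower limit in $N$ shows that $h=\lim h_N/N$ exists.

\subsection{Colouring by positions: the upper bound}

Colour each socket by its position. The coupled graph $G$ is invariant, and the split graph consists of $L$ disjoint samples of $\ldpc(N,\Lambda,K)$. Hence
\begin{equation}\label{eq-upper}
\hc_N\le L\,h_N+\frac{\E u(G)}K+CL\sqrt{\bar dN}.
\end{equation}

We claim that $\E u(G)=o(N)$. Draw in advance the i.i.d.\ position tuples of all attempted checks. Fix $\eta\in(0,1)$ and let $t=\lfloor(1-\eta)\bar dNL/K\rfloor$. By the weak law of large numbers, the first $t$ tuples request $(1-\eta+o(1))\bar dN$ sockets at each position, while $(1+o(1))\bar dN$ are available. So at least $t$ checks are created with probability tending to one. Since $\E D=\bar dNL$, this gives $\E u(G)\le\eta\bar dNL+o(N)$. As $\eta$ is arbitrary, the claim follows, and $\limsup\hc_N/(NL)\le h$.

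\subsection{Colouring by windows: the lower bound}

Sample the coupled graph $G$. Let $S_w$ be the set of sockets used by the checks that chose window $w$, and let $S_0$ be the set of free sockets.

\begin{lemma}\label{lem-window}
Given the degrees and $S_0,\dots,S_L$, the graph $G$ is distributed as $M(S_1)\cup\dots\cup M(S_L)$, up to the order of the checks.
\end{lemma}
\begin{IEEEproof}
Consider a possible outcome, that is, a list of $T$ checks together with their windows. Suppose that it leaves $u_z$ of the $D_z$ sockets at position $z$ free. Its probability is
\[
(LW^K)^{-T}\,\rho(u_1,\dots,u_L)\prod_{z=1}^L\frac{u_z!}{D_z!},
\]
where $\rho$ is the probability that the next attempt stops the process. A permutation within the sets $S_w$ keeps every check inside its window and changes neither $T$ nor the $u_z$. It therefore gives an equally likely outcome with the same sets $S_w$. So the conditional law is invariant for this colouring, and (U) applies.
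\end{IEEEproof}

Fix this colouring, and apply Lemma~\ref{lem-split} to an independent $M(S)$ on the same $NL$ nodes. Deleting $M(S_0)$ from the split graph can only raise its entropy, and by Lemma~\ref{lem-window} what remains is distributed as $G$. Averaging over the colouring and the degrees, we obtain
\begin{equation}\label{eq-lower}
h_{NL}\le\hc_N+1+C\sqrt{(L+1)\bar dNL}.
\end{equation}
Thus $\liminf\hc_N/(NL)\ge h$. The proof of Theorem~\ref{thm-main} is complete.

\section{Proof of Theorem~\ref{thm-odd}}\label{sec-odd}

Evenness was used only to drop the absolute values in \eqref{eq-amgm}. We show that $Q_r(A)$ is nearly nonnegative once a few bits are revealed.

Fix $\epsilon>0$. Give each socket an independent exponential clock of rate one, and let $R_\theta$ be the set of sockets whose clocks ring by time $\theta$. Choose $\theta$ uniformly in $[0,\epsilon]$, and reveal $\theta$, $R_\theta$ and $(X_s)_{s\in R_\theta}$ in addition to $(Y,X_G)$. Let $H_\epsilon(G)$ be the resulting conditional entropy of $X$. On average at most $\epsilon D$ bits are revealed, so
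\begin{equation}\label{eq-pert}
0\le H(G)-H_\epsilon(G)\le\epsilon D .
\end{equation}
In this section $\br{\cdot}$, $\Var$ and $\Cov$ refer to the new conditional law. With this conditioning, \eqref{eq-chain} and \eqref{eq-series} hold for $H_\epsilon$. The next lemma is a version of \cite[Lemma 3.1]{mon08}.

\begin{lemma}\label{lem-pin}
For every graph $G$ and socket $s$,
\[
\sum_{s'\in S}\E\big[\Cov(X_s,X_{s'})^2\big]\le1/\epsilon .
\]
\end{lemma}
\begin{IEEEproof}
For $R\subseteq S$, let a subscript $R$ denote conditioning on $Y$, $X_G$ and the bits in $R$. Put $\phi(R)=\E[(\E_R X_s)^2]\in[0,1]$. Then
\begin{align*}
\phi(R\cup\{s'\})-\phi(R)&=\E\big[\Var_R(\E_R[X_s\mid X_{s'}])\big]\\
&\ge\E\big[\Cov_R(X_s,X_{s'})^2\big],
\end{align*}
by the Cauchy--Schwarz inequality and $\Var_R X_{s'}\le1$. Since the clocks have rate one,
\[
\frac{d}{dt}\E\phi(R_t)=\sum_{s'\in S}\E\big[\phi(R_t\cup\{s'\})-\phi(R_t)\big].
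\]
Integrating over $[0,\epsilon]$ proves the claim.
\end{IEEEproof}

Let $Q=Q_r(A)$ with $r$ even. We use $|x^r-y^r|\le r|x-y|$ on $[-1,1]$, followed by the Cauchy--Schwarz inequality and Lemma~\ref{lem-pin}:
\begin{align*}
\E\Var Q&=\frac1{|A|^2}\sum_{s,s'\in A}\E\big[\br{\sigma_s\sigma_{s'}}^r-\br{\sigma_s}^r\br{\sigma_{s'}}^r\big]\\
&\le\frac r{|A|^2}\sum_{s,s'\in A}\E|\Cov(X_s,X_{s'})|\le\frac r{\sqrt{\epsilon|A|}} .
\end{align*}
Also $\br Q=|A|^{-1}\sum_{s\in A}\br{\sigma_s}^r\ge0$. Whenever $Q<0$ we thus have $|Q|^K\le Q^2\le(Q-\br Q)^2$. It follows that
\[
\sum_r\gamma_r\,\E\br{|Q|^K-Q^K}\le2\sum_r\gamma_r\min\Big\{1,\frac r{\sqrt{\epsilon|A|}}\Big\}.
\]
The right side is at most $2$, and it tends to $0$ as $|A|\to\infty$ by dominated convergence. It is therefore at most $\epsilon+B/|A|$ for a constant $B$ that depends only on $\epsilon$. By \eqref{eq-series} and \eqref{eq-amgm}, Lemma~\ref{lem-one} holds for $H_\epsilon$ and every $K\ge2$, with the extra term $\epsilon+\frac BK\sum_j|A_j|^{-1}$ on the right.

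Now repeat Section~\ref{sec-interp} with $H_\epsilon$ in place of $H$. The rewiring and the bound on $\E\lambda$ are unchanged. The first two draws from $F_c$ coincide with probability $1/|F_c|$, so $1/|F_c|\le p_c$. The error $Kp$ in \eqref{eq-step} thus becomes at most $\epsilon+(K+B)p$. Using $T\le D$ and \eqref{eq-pert}, we obtain
\[
\E H(G)\le\E H(G^*)+\frac{\E u(G)}K+C_\epsilon\sqrt{\ell D}+2\epsilon D,
\]
with $C_\epsilon=\sqrt2\,(K+B+1)$. Hence \eqref{eq-fekete}, \eqref{eq-upper} and \eqref{eq-lower} hold with $C_\epsilon$ in place of $C$ and an additional error of $2\epsilon\bar d$ per variable node. Letting first $N\to\infty$ and then $\epsilon\to0$ in each of them proves Theorem~\ref{thm-odd}.

\section{Conclusions}

The existence of the limit and both comparisons between the coupled and the simple ensemble are three instances of one inequality. For even $K$ the proof also gives the explicit bound $h_N/N\ge h-C\sqrt{\bar d/N}$ at every block length, by \eqref{eq-fekete}.

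Section~\ref{sec-interp} uses only two properties of the entropy: one more check lowers it by an amount in $[0,1]$, and it satisfies Lemma~\ref{lem-one}. The splitting inequality therefore holds for any other function of the set of checks with these two properties.

\end{document}
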